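\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\val}{\mathsf{val}}
\newcommand{\num}[1]{\langle #1\rangle}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TWOEXP}{\textsf{2-EXPTIME}}

\title{On the Complexity of\\ Stopping Stochastic Games with Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem of approximating the value of a finite, zero-sum, partially observable stochastic game is considered, under the hypothesis that the game ends almost surely however it is played. The problem is shown to be \TWOEXP-complete when all signals are public, and also when one player sees everything. With private signals it is shown to be solvable, but not within any computable time bound: every decidable language reduces to it in polynomial time. The lower bounds hold for every fixed error below $1/2$.
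\end{abstract}

\section{Introduction}
Stochastic games are a basic model in verification, planning and economics. Since Shapley~\cite{Shapley}, their theory has been at its simplest when play is certain to end. Under this \emph{stopping} hypothesis long finite games approximate the infinite one, and for perfect information it underlies the classical complexity results~\cite{Condon}.

Players often receive only signals about the state. Without a stopping hypothesis the value then cannot be approximated, even for one player~\cite{MHC}. Most algorithmic work therefore assumes a given horizon or discount factor, so that the length of the play can be read off the input.

Stopping is a weaker assumption: it says that play ends, but not when. It is easily seen to make approximation possible. The question addressed here is at what cost, and we answer it for the three standard information structures. For \emph{public} signals and for \emph{one-sided} games the problem is \TWOEXP-complete (Theorem~\ref{th:main}). For \emph{private} signals there is no computable bound on the running time (Theorem~\ref{th:private} and Corollary~\ref{cor:private}).

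\subsection{Related Work}
Games with public signals are the hidden stochastic games of Renault and Ziliotto~\cite{RZ}. Chatterjee, Lurie, Saona and Ziliotto~\cite{CLSZ} approximate their long-run value when they are blind and ergodic. Algorithms for one-sided games are known for discounted~\cite{HBKK} and shortest-path~\cite{THABC} objectives. For general signals, Bertrand, Genest and Gimbert~\cite{BGG} decide qualitative questions, such as almost-sure reachability, in doubly exponential time.

The closest results concern space-bounded interactive proofs, which are one-player games. Dwork and Stockmeyer~\cite{DS} simulate exponential time with a finite-state verifier. Condon and Lipton~\cite{CL} show that a doubly exponential number of rounds suffices for halting verifiers, and can be necessary. Lemma~\ref{lem:subsets} and our time-out mechanism adapt their arguments. We know of no earlier lower bound above exponential time for approximating stopping games with public signals or one-sided information.

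With two competing provers and private channels, polynomially many rounds capture exponential time~\cite{FK}. Feige and Shamir~\cite{FS} show that a finite-state verifier with two provers recognizes every decidable language, both when the provers cooperate and when one of them can be trusted. Section~\ref{sec:private} is a counterpart of their theorem for stochastic games. It requires one synchronous game that both favours an honest player and ends almost surely when neither is honest. Questioning two players about neighbouring parts of a computation is an idea from~\cite{PR,BGIZ}. Letting early steps outweigh later ones is a familiar way to encode computations in linear programs and matrix games; compare~\cite{FKS}.

Section~\ref{sec:public} combines several known devices: words read as probabilities~\cite{Rabin}, fingerprints modulo primes~\cite{Freivalds}, proving that two distributions differ by guessing a secret~\cite{GMW}, and non-revealing play~\cite{AM}. The new ingredient is the sign test described in Section~\ref{sec:motiv}.

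\subsection{Outline}
Section~\ref{sec:motiv} presents the main ideas informally. Sections~\ref{sec:alt} and~\ref{sec:games} recall alternation and introduce games. Public and one-sided games are treated together in Section~\ref{sec:public}, and private signals in Section~\ref{sec:private}.

\section{Some Motivating Examples}\label{sec:motiv}
Think of the transition function as a \emph{referee} with polynomially many states. Suppose that the maximizer, Max, writes two words of length $N=2^n$ and claims that they are equal. The referee cannot store them. It can, however, toss coins whose biases have these words as digit expansions. From such coins it can build a variable $Y$ whose mean is $\delta-\Delta^2$, where $\Delta$ is the difference of the biases and $\delta>0$ is smaller than every nonzero value of $\Delta^2$. The claim is true exactly when $\EE Y>0$. But $\EE Y$ may be as small as $2^{-\Theta(N)}$, and the referee has no room for the statistics that would detect its sign.

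A player does have room. Let the referee hold a secret bit $X$, and repeatedly announce a random sign with mean proportional to $XY$. Max wins if he guesses $X$. He eventually can if $\EE Y\neq0$, which is not yet the condition we want. So allow the minimizer, Min, to add a \emph{nonnegative} amount to $Y$. If $\EE Y\leq0$, she can make the mean vanish, and Max learns nothing. If $\EE Y>0$, she cannot stop the leak. The sign of a tiny quantity now decides the game.

Private signals allow something stronger. Ask one player about a cell of a computation, ask the other about the cells on which it depends, and blame the first if the answers clash. An honest player is sometimes blamed. But if later cells are asked about much more rarely, each lie hurts the liar far more often than it hurts the opponent.

\section{A Short Reminder on Alternation}\label{sec:alt}
The class \TWOEXP\ equals alternating exponential space~\cite{CKS}. We use this fact in the following form. Every language $\mathcal L$ in \TWOEXP\ is decided by a one-tape alternating machine with binary choices, all of whose branches halt. On input $x$ it uses $N=2^n$ cells, where $n>|x|$ is polynomial in $|x|$ and may be taken larger than any given constant.

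A configuration is a word of length $N$ over $\Gamma=\{0,\dots,g-1\}$, where $g\geq2$, with the control state written in the scanned cell. Symbols containing a halting state are called \emph{accepting} or \emph{rejecting}. Given an existential choice $a$ and a universal choice $b$, both bits, the next configuration is $\nxt(w,a,b)$. Each of its symbols depends on $a$, $b$ and three adjacent symbols of $w$. We extend this local rule arbitrarily, so that $\nxt$ is defined on all words.

A branch has at most $g^N$ configurations. If $x\in\mathcal L$, the bit $a$ can be chosen as a function of the configuration so that every resulting branch accepts. Otherwise $b$ can be so chosen that every resulting branch rejects.

\section{Games and Basic Definitions}\label{sec:games}
\begin{definition}[Games]
A \emph{game} $G$ has a finite set $S$ of states, an initial state $s_0\in S$, two further terminal states $\top$ and $\bot$, finite action sets $A,B$, and finite signal sets $C,D$. To each $(s,a,b)\in S\times A\times B$ it assigns a rational probability distribution $P(\cdot\mid s,a,b)$ on $(S\cup\{\top,\bot\})\times C\times D$. The length of this table is $|G|$.
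\end{definition}
In each round Max and Min simultaneously choose $a$ and $b$, and $(s',c,d)$ is drawn. The state becomes $s'$, Max is told $c$, and Min is told $d$. Max wins at $\top$ and loses at $\bot$.

Pure strategies are maps $C^*\to A$ and $D^*\to B$, and a \emph{strategy} is a probability distribution on pure strategies. By Kuhn's theorem, players may equivalently randomize round by round, remembering their own actions and signals. The \emph{value} $\val(G)$ is the common value of $\sup_\sigma\inf_\tau$ and $\inf_\tau\sup_\sigma$ of the probability of reaching $\top$.

\begin{definition}
A game is \emph{public} if always $c=d$ and this signal determines $(a,b)$. It is \emph{one-sided} if $d$ determines $(s',a,c)$. It is \emph{stopping} if a terminal state is reached almost surely under every pair of strategies.
\end{definition}

\subsection{Finite Approximants}
A state in $S$ is \emph{reachable} if some sequence of action pairs leads to it with positive probability. It is \emph{$h$-safe} if, when play starts there, some pair of pure strategies makes termination within $h$ rounds impossible. Let $p$ be the least positive entry of $P$.

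\begin{lemma}\label{lem:tail}
A game is stopping if and only if there is $h\geq1$ such that no reachable state is $h$-safe. For such an $h$ and any strategies, play survives $jh$ rounds with probability at most $(1-p^h)^j$.
\end{lemma}
\begin{proof}
Suppose that $h$ exists. It suffices to treat pure strategies. After any unfinished history of positive probability, the state is reachable and the continuations are pure strategies. Hence play ends within $h$ more rounds with conditional probability at least $p^h$. This gives the bound.

If no $h$ exists, then one reachable state $s$ is $h$-safe for all $h$, since $S$ is finite. The space of pairs of pure strategies is compact, so one pair avoids termination from $s$ forever. Let the players follow an action sequence leading to $s$ and then switch to this pair. With positive probability, play never ends.
\end{proof}

Let $v_k$ be the value of the finite game in which Max has to reach $\top$ within $k$ rounds. The next proof bounds the error of a finite approximant by its unfinished mass. Dal Lago and Zorzi~\cite{DLZ} argue in the same way for almost surely terminating $\lambda$-terms.

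\begin{proposition}\label{prop:approx}
A stopping game has a value, and for $h$ as in Lemma~\ref{lem:tail},
\[
v_k\leq\val(G)\leq v_k+(1-p^h)^{\lfloor k/h\rfloor}.
\]
There is an algorithm which, given a stopping game and a rational $\varepsilon>0$, computes the value within $\varepsilon$.
\end{proposition}
\begin{proof}
For each pair of strategies, the probability of reaching $\top$ exceeds that of reaching it within $k$ rounds by at most $(1-p^h)^{\lfloor k/h\rfloor}$. By the minimax theorem for the finite game, both $\sup\inf$ and $\inf\sup$ lie in the displayed interval. Letting $k$ grow shows that they coincide.

Being $h$-safe is a finite condition. The algorithm searches for $h$, chooses $k$, and computes $v_k$ by linear programming.
\end{proof}

\section{Public and One-Sided Games}\label{sec:public}
We begin with the upper bound. For the lower bound we describe one referee and prove three facts about it. It stops, even if Min sees everything. On accepted inputs Max wins, even if Min sees everything. On rejected inputs Min wins using public information only.

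\subsection{The Upper Bound}
\begin{lemma}\label{lem:subsets}
In a stopping game that is public or one-sided, no reachable state is $2^{|S|}$-safe.
\end{lemma}
\begin{proof}
Let $\mathcal U_h$ consist of the sets $U\subseteq S$ for which there are pure strategies $\sigma$ and $(\tau_s)_{s\in U}$ such that $(\sigma,\tau_s)$ cannot terminate from $s$ within $h$ rounds. In the public case, require all the $\tau_s$ to be equal. Thus $s$ is $h$-safe exactly when $\{s\}\in\mathcal U_h$.

We claim that $U\in\mathcal U_{h+1}$ if and only if there are $a\in A$ and $\beta:U\to B$, with $\beta$ constant in the public case, such that:
\begin{itemize}
\item no transition from a triple $(s,a,\beta(s))$ with $s\in U$ is terminal;
\item for each $c\in C$, the set $U_c$ of states entered by these transitions with signal $c$ is in $\mathcal U_h$.
\end{itemize}
For necessity, take the first moves of the strategies. For each $s'\in U_c$, take Min's continuation after one transition that produces $(s',c)$. For sufficiency, play $a$ and $\beta(s)$, then the strategies for $U_c$. This is possible because Min knows $c$, and in the one-sided case also $s'$.

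So the decreasing sequence $\mathcal U_0\supseteq\mathcal U_1\supseteq\cdots$ is obtained by iterating one map, and is constant from $h=2^{|S|}$ on. A $2^{|S|}$-safe state is therefore $h$-safe for every $h$. By Lemma~\ref{lem:tail}, it is not reachable.
\end{proof}

\begin{proposition}\label{prop:upper}
The value of a stopping game that is public or one-sided can be computed within $\varepsilon$ in time doubly exponential in a polynomial of $|G|+\log(1/\varepsilon)$.
\end{proposition}
\begin{proof}
Put $h=2^{|S|}$ and $k=h\lceil p^{-h}\ln(2/\varepsilon)\rceil$. By Proposition~\ref{prop:approx} and Lemma~\ref{lem:subsets}, it suffices to compute $v_k$ within $\varepsilon/2$. Put $q=\lceil 2k(2|S|+2|A|+1)/\varepsilon\rceil$, and call the multiples of $1/q$ the \emph{grid}. Both $k$ and $q$ are doubly exponential. A distribution on $r$ points is within $2r/q$, in $\ell_1$, of a distribution with entries on the grid.

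\emph{Public games.} Let $V_j(\pi)$ be the $j$-round value when the unknown initial state has distribution $\pi$. It is $1$-Lipschitz in $\ell_1$, because the payoff of each strategy pair is. Both players know the actions and the signal, so backward induction shows that $V_{j+1}(\pi)$ is the value of the matrix game with entries
\[
\Pr(\top\mid\pi,a,b)+\sum_c\Pr(s'\in S,\ c\mid\pi,a,b)\,V_j(\pi_{a,b,c}),
\]
where $\pi_{a,b,c}$ is the conditional distribution of $s'$. Evaluate this recursion at the at most $(q+1)^{|S|}$ grid distributions, rounding conditional distributions and values to the grid. The weights in the sum total at most $1$. Each round therefore adds at most $(2|S|+1)/q$ to the error.

\emph{One-sided games.} Let $\alpha_j^\sigma(s)$ be the probability that $\sigma$ guarantees from $s$ in $j$ rounds, so that $v_k=\max_\sigma\alpha_k^\sigma(s_0)$. Suppose that $\sigma$ first plays the mixed action $\xi$ and continues with $\sigma_{a,c}$. Since Min learns $(s',a,c)$,
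\[
\alpha_{j+1}^\sigma(s)=\min_b\sum_{a,s',c,d}\xi(a)\,P(s',c,d\mid s,a,b)\,\alpha_j^{\sigma_{a,c}}(s'),
\]
with values $1$ at $\top$ and $0$ at $\bot$. Let $K_0$ contain only the zero vector. Form $K_{j+1}$ by evaluating the right-hand side for all grid distributions $\xi$ and all choices of continuation vectors in $K_j$, rounding down to the grid. There are at most $(q+1)^{|A|+|S||A||C|}$ choices.

By induction, every member of $K_j$ lies below some $\alpha_j^\sigma$. Likewise, every $\alpha_j^\sigma$ exceeds some member of $K_j$ by at most $j(2|A|+1)/q$ in each coordinate. Hence $\max_{\alpha\in K_k}\alpha(s_0)$ is within $\varepsilon/2$ of $v_k$.
\end{proof}

\subsection{The Referee}
Fix $\varepsilon\in(0,1/2)$, a language $\mathcal L$ and an input $x$, with the notation of Section~\ref{sec:alt}. Put
\[
\kappa=\lceil4/\varepsilon\rceil,\qquad m=n\kappa g^{13},\qquad \rho=g^{-2N},\qquad \delta=g^{-5N},
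\]
and take $n$ so large that $g^N\geq72\kappa^4$. In the first round the referee draws a uniform \emph{secret} $X\in\{1,\dots,\kappa\}$.

\paragraph{Cells.}
Play is divided into \emph{cells} of $n+1$ rounds. In the first $n$ rounds Max spells an \emph{address} in $\{0,\dots,N-1\}$. Min's actions in these rounds have no effect. In the last round:
\begin{itemize}
\item Max plays a symbol of $\Gamma$, a bit, a \emph{candidate} $y\in\{1,\dots,\kappa\}$ and a flag;
\item Min plays a digit in $\{0,\dots,g^{13}-1\}$, which is announced.
\end{itemize}
If the symbol is rejecting, Max loses. Otherwise, if the flag is set, he has made a \emph{guess}: he wins if $y=X$, and loses if not.

\paragraph{Addresses.}
The first address must be $0$, and this is checked exactly. A later address is \emph{correct} if it is the previous one plus $1$ modulo $N$. At the start of each cell the referee draws one of the first $m$ primes uniformly, and computes the correct next address modulo this prime. As soon as the next address has been spelled, it compares the two residues. If they differ, Max loses.

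A nonzero integer of absolute value below $2^n$ has fewer than $n$ prime divisors. So a wrong address passes for fewer than $n$ of the primes.

\paragraph{Sweeps, lotteries and samples.}
Cells are grouped into \emph{sweeps}, each ending at the first address equal to $N-1$. While addresses are correct, each sweep has $N$ cells. The referee uses two devices during a sweep, always with fresh coins.
\begin{itemize}
\item A \emph{$j$-lottery} tosses one coin of success probability $g^{-j}$ per cell, and succeeds if all the coins do. Over $N$ cells it succeeds with probability $g^{-jN}$.
\item A \emph{sample} of a word $w$ in base $\ell$ compares $w$, digit by digit, with a uniformly random word of the same length. Each random digit is drawn when the digit of $w$ becomes known. The sample is $1$ if the random word is lexicographically smaller, and $0$ otherwise. For a fixed word its mean is $\num w=\sum_i w^{(i)}\ell^{-i}$, where $w^{(i)}$ is the $i$-th digit.
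\end{itemize}
Every sweep runs a $12$-lottery. Its success is a \emph{time-out}, and Max loses.

\paragraph{Trials.}
Sweeps are grouped into \emph{trials}. A trial consists of \emph{computation sweeps}, up to and including the first that contains an accepting symbol, followed by one \emph{closing sweep}.

Let $w_t$ be the word written by Max in the $t$-th computation sweep. Let $a_t$ be his bit, and $b_t$ the parity of Min's digit, in the first cell of that sweep. Define the \emph{expected words}: $E_0$ is the initial configuration, and $E_t=\nxt(w_t,a_t,b_t)$.

In sweep $t$ the referee takes two samples $u_t,u'_t$ of $w_t$ and two samples $e_t,e'_t$ of $E_t$. In sweep $1$ it also takes two samples $e_0,e'_0$ of $E_0$, cut or padded to the length of the sweep. It forms
\[
Z_t=(u_t-e_{t-1})(u'_t-e'_{t-1})\in\{-1,0,1\}.
\]
Each computation sweep runs a $2$-lottery. Let $Z=Z_t$ for the first $t$ at which this lottery succeeds, and $Z=0$ if there is no such $t$.

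In the closing sweep, let $I$ be the indicator of success of a $5$-lottery. Let $J$ be a sample, in base $g^{13}$, of the word of Min's digits. At the end of this sweep the referee puts
\[
Y=(I+J-Z)/3\in[-1/3,1]
\]
and announces a random sign $z\in\{-1,1\}$. The mean of $z$ is $Y$ if the candidate in the last cell equals $X$, and $0$ otherwise. Then the next trial begins.

\paragraph{The two games.}
The referee stores a position within a cell, two primes, three residues, a counter up to $|x|+1$ for producing $E_0$, and a bounded amount of other data. Its transition table is therefore computable in polynomial time.

In the one-sided game $G^{\rm one}_x$, Max receives only the announcements, and Min sees everything. In the public game $G^{\rm pub}_x$, both players receive the announcements and all actions.

\subsection{Both Games Stop}
Some care is needed here, because Min might use her digits to tell Max about the primes.

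\begin{lemma}\label{lem:stops}
The games $G^{\rm one}_x$ and $G^{\rm pub}_x$ are stopping.
\end{lemma}
\begin{proof}
Fix a reachable state of $G^{\rm one}_x$ and a pair of pure strategies. We choose outcomes of positive probability that end the play within $2N+1$ cells. First let the current cell finish in any way.

In each later cell, make the $12$-lottery coin succeed, take $z=1$ if a sign is due, and fix all other coins except the new prime. Max receives no information before the end of the cell, so his actions in it do not depend on that prime. Neither does the question whether play ends in this cell. If it does not, Min's digit is a function of the prime, and at least $m/g^{13}\geq n$ primes give the same digit. For all these primes Max spells the same next address. If it is wrong, choose among them a prime that detects this. Otherwise choose any of them.

Unless play ends earlier, the addresses thus increase by $1$ modulo $N$. A sweep ends within $N$ cells, and the following sweep ends in a time-out. Lemma~\ref{lem:tail} applies.

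Under pure strategies in $G^{\rm pub}_x$, all actions are functions of the earlier announcements. The same pair can therefore be played in $G^{\rm one}_x$, and the same conclusion holds.
\end{proof}

\subsection{Accepted Inputs}
\begin{lemma}\label{lem:yes}
If $x\in\mathcal L$, both games have value at least $1-\varepsilon$.
\end{lemma}
\begin{proof}
Max spells correct addresses. In each trial he writes $w_t=E_{t-1}$, and chooses $a_t$ so as to force acceptance. In closing sweeps he writes blanks. A trial then has at most $g^N+1$ sweeps.

Let $R=36\kappa^2/\delta^2$. For each $y$ in turn, Max runs $R$ trials with candidate $y$, and adds the announced signs to obtain $\Sigma_y$. He then guesses the first $y$ with $\Sigma_y\geq R\delta/6$, or $1$ if there is none. This strategy uses only the announcements. Let Min be arbitrary, with full knowledge of the past.

The probability of a time-out is at most
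\[
\kappa R(g^N+1)g^{-12N}\leq72\kappa^3g^{-N}\leq1/\kappa.
\]
We now ignore time-outs, extending Min's strategy arbitrarily beyond them.

Condition on the whole history before a trial, including $X$. We claim that $\EE Z=0$. Fix $t$, and condition further on all lottery coins and on the play up to the moment when $E_{t-1}$ is determined. This moment is the start of the trial if $t=1$, and the choice of $(a_{t-1},b_{t-1})$ otherwise. If the computation finishes before sweep $t-1$, condition on the play up to that point instead.

These data determine whether there is a $t$-th computation sweep, and whether $Z_t$ is selected. If it is, they also determine the word $w_t=E_{t-1}$, which no later action of Min can change. The random digits for $u_t,u'_t,e_{t-1},e'_{t-1}$ have not yet been drawn. These four bits are therefore independent with a common mean, and $Z_t$ has conditional mean $0$. Summing over $t$ proves the claim.

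Since $\EE I=\delta$ and $J\geq0$, we get $\EE Y\geq\delta/3$. So, given the history before its trial, $z$ has mean at least $\delta/3$ if $y=X$, and mean $0$ otherwise.

Subtracting these conditional means gives martingale differences of variance at most $1$. By Chebyshev's inequality, $R$ of them have a sum of absolute value at least $R\delta/6$ with probability at most $36/(R\delta^2)=1/\kappa^2$. If this happens for no candidate, the guess is right. Max thus loses with probability at most $2/\kappa\leq\varepsilon$.
\end{proof}

\subsection{Rejected Inputs}
\begin{lemma}\label{lem:no}
If $x\notin\mathcal L$, both games have value at most $\varepsilon$.
\end{lemma}
\begin{proof}
We describe Min's play as long as the addresses are correct; all unspecified actions are $0$. In each trial she chooses $b_t$ so as to force rejection from $E_{t-1}$, for as long as Max has written the expected words.

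Suppose that the closing sweep is reached after $L$ computation sweeps. Then $w_t\neq E_{t-1}$ for some $t\leq\min(L,g^N)$. Otherwise Max would have followed a rejecting branch. Either he would have written its last configuration and lost, or $w_L$ would contain no accepting symbol. Min computes
\[
W=\sum_{t=1}^{L}\rho(1-\rho)^{t-1}\bigl(\num{w_t}-\num{E_{t-1}}\bigr)^2<1.
\]
Distinct words of length $N$ give numbers at least $g^{-N}$ apart. Moreover, $(1-\rho)^{t-1}\geq1-g^{-N}\geq1/2$ for $t\leq g^N$. Hence $W\geq g^{-4N}/2\geq\delta$. In the closing sweep Min plays the $N$ digits, in base $g^{13}$, of $\lfloor(W-\delta)g^{13N}\rfloor$. Her strategy depends only on past actions, so it is available in both games.

Fix a pure strategy of Max, and let $H=\kappa g^{12N}$. Define the \emph{truncated play} by ignoring address checks and time-outs, and ending at the first wrong address, rejecting symbol or guess, or after $H$ sweeps. It is independent of the primes and of the $12$-lotteries. Max can win the real game only in three ways.
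\begin{enumerate}
\item The truncated play ends with a wrong address that passes its check. This has probability at most $n/m\leq1/\kappa$.
\item It completes $H$ sweeps, and none of them has a time-out. This has probability at most $(1-g^{-12N})^H\leq e^{-\kappa}\leq1/\kappa$.
\item It ends with a correct guess.
\end{enumerate}

To bound the last case, consider a sign $z$ in the truncated play. Condition on $X$ and on all actions and announcements preceding it. The coins used for the samples and lotteries of the current trial have influenced none of these data. They thus retain their independent distributions, and
\[
\EE Z_t=(\num{w_t}-\num{E_{t-1}})^2,\qquad \EE Z=W,\qquad \EE I=\delta,\qquad |\EE J-(W-\delta)|\leq g^{-13N}.
\]
It follows that $|\EE z|\leq g^{-13N}$, whatever the secret is.

There are at most $H$ signs. Couple them, one at a time, with fair signs that are independent of each other and of $X$. The coupling fails with probability at most $Hg^{-13N}=\kappa g^{-N}\leq1/\kappa$. With the fair signs, any guess is independent of $X$, so it is correct with probability at most $1/\kappa$. The third case therefore has probability at most $2/\kappa$, and the total is at most $4/\kappa\leq\varepsilon$.
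\end{proof}

\begin{theorem}\label{th:main}
Fix $\varepsilon\in(0,1/2)$. Distinguishing $\val(G)\geq1-\varepsilon$ from $\val(G)\leq\varepsilon$ is \TWOEXP-complete under polynomial-time reductions, both for stopping public games and for stopping one-sided games. In both classes the value can be approximated in doubly exponential time, and approximating it within any fixed error below $1/2$ is \TWOEXP-hard.
\end{theorem}
\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. Hardness of the gap problem follows from Lemmas~\ref{lem:stops}, \ref{lem:yes} and~\ref{lem:no}. An approximation within $\theta<1/2$ solves the gap problem for every $\varepsilon<1/2-\theta$.
\end{proof}

\section{Private Signals}\label{sec:private}
Without a restriction on the signals, Proposition~\ref{prop:approx} survives but Lemma~\ref{lem:subsets} does not.

Fix a rational $\varepsilon\in(0,1/2)$, a deterministic one-tape machine $M$ and an input $x$. Let $\Gamma$ now be the configuration alphabet of $M$, and let $T(t,i)\in\Gamma$ be the content of cell $i$ at time $t$. The head starts at cell $0$, negative cells stay blank, and halting configurations repeat forever. Put
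\[
\Omega(t,i)=\bigl(T(t,i-1),T(t,i),T(t,i+1)\bigr)\qquad(t,i\in\NN),
\]
with components indexed by $-1,0,1$. There is a fixed map $\Phi$ such that $T(t+1,i)=\Phi(\Omega(t,i))$.

\subsection{The Referee}
Put $\lambda=\varepsilon/4$. The game $G_{M,x}$ proceeds in \emph{epochs}. In each epoch the referee draws independently:
\begin{itemize}
\item a pair $(t,i)\in\NN^2$, with probability $\mu(t,i)=(1-\lambda)\lambda^t2^{-i-1}$;
\item a uniform $j\in\{-1,0,1\}$;
\item a uniform player, the \emph{defendant}; the other is the \emph{witness}.
\end{itemize}
The roles are not announced. The defendant is privately asked the question $(t,i)$ and answers with a triple in $\Gamma^3$. Its $j$-th component is the \emph{claim}.

If $t=0$ or $i+j<0$, the \emph{reference} is $T(t,i+j)$, which the referee knows. Otherwise the witness is privately asked $(t-1,i+j)$, and the reference is $\Phi$ applied to the answer.

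If claim and reference differ, the defendant is \emph{blamed} and loses. If they are the same accepting symbol, Max wins. If they are the same rejecting symbol, he loses. In all other cases a new epoch is announced.

Questions are sent in unary. In round $r=0,1,\dots$ of the epoch, a player who is asked $(t',i')$ is told whether $r<t'$ and whether $r<i'$. Once both are false, that player's next action is the answer. A player who has answered, or who has no question, receives blanks until the epoch ends.

The referee generates $t$ and $i$ by tossing coins one round ahead, which lets it send both questions with bounded memory. It counts $i$ only up to $|x|+2$, for the case $t=0$. For fixed $M$ the game thus has $O(|x|+1)$ states and is computable in polynomial time. Every epoch is almost surely finite.

Until a player answers, the signals that he or she receives in the epoch depend only on the question. So, once pure strategies and the history before the epoch are fixed, each player answers according to a \emph{table} $\NN^2\to\Gamma^3$, and the table is the same in both roles.

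\subsection{Termination and Value}
\begin{lemma}\label{lem:halts}
$G_{M,x}$ is stopping if and only if $M$ halts on $x$.
\end{lemma}
\begin{proof}
If $M$ does not halt and both players use the table $\Omega$, play never ends.

Conversely, suppose that $T(t_0,i_0)$ is a halting symbol. Consider the finite set
\[
Q=\{(t,i)\in\NN^2: t\leq t_0,\ i\leq i_0+t_0-t\}.
\]
If $(t,i)\in Q$, then every corresponding question to a witness is also in $Q$. Take any two tables, and suppose that no draw with $(t,i)\in Q$ leads to blame. Then both tables agree with $\Omega$ on $Q$, by induction on $t$: the references at time $t$ are true, and each component of each player's answer is compared with its reference. In this case the draw $(t_0,i_0)$ with $j=0$ ends the game.

So for any two tables, some draw in $Q$ ends the game. Each epoch is therefore the last one with conditional probability at least $\frac16\min_Q\mu>0$.
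\end{proof}

\begin{lemma}\label{lem:blame}
Suppose that one player uses the table $\Omega$ in an epoch. The probability that this player is blamed is at most $\varepsilon$ times the probability that the opponent is blamed.
\end{lemma}
\begin{proof}
Let $F$ be the set of questions on which the opponent's table differs from $\Omega$. When the opponent is the defendant, the reference is true. Each question in $F$ then leads to blame for at least one $j$. So the opponent is blamed with probability at least $\mu(F)/6$.

The honest player can be blamed only when the witness is asked some $(t,i)\in F$. The defendant's question is then $(t+1,i-j)$. When $i-j\geq0$, it has probability $\lambda2^j\mu(t,i)$. Summing over $F$ and $j$ gives at most $\frac72\lambda\,\mu(F)/6\leq\varepsilon\,\mu(F)/6$.
\end{proof}

\begin{theorem}\label{th:private}
For every decidable language $\mathcal L$ and every rational $\varepsilon\in(0,1/2)$, there is a polynomial-time map from words $x$ to stopping games $G_x$ such that $\val(G_x)\geq1-\varepsilon$ if $x\in\mathcal L$, and $\val(G_x)\leq\varepsilon$ otherwise.
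\end{theorem}
\begin{proof}
Let $M$ decide $\mathcal L$ and put $G_x=G_{M,x}$. This game is stopping by Lemma~\ref{lem:halts}.

Suppose that $x\in\mathcal L$. Let Max always use $\Omega$, and fix a pure strategy of Min. In every epoch either the claim or the reference is true, so they never agree on a rejecting symbol. Hence Max loses only by being blamed. Apply Lemma~\ref{lem:blame} conditionally on the history before each epoch, and sum over epochs. This gives $\Pr(\bot)\leq\varepsilon\Pr(\top)\leq\varepsilon$. Since the game stops, $\Pr(\top)\geq1-\varepsilon$. The case $x\notin\mathcal L$ is symmetric.
\end{proof}

\begin{corollary}\label{cor:private}
Fix $\theta\in(0,1/2)$. The value of a stopping game can be computed within $\theta$, but no algorithm does so in time bounded by a computable function of $|G|$. Moreover, the set of stopping games is $\Sigma^0_1$-complete.
\end{corollary}
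\begin{proof}
An algorithm is given by Proposition~\ref{prop:approx}. Suppose that one runs in time $f(|G|)$ on stopping games, where $f$ is computable and, without loss of generality, increasing. Apply Theorem~\ref{th:private} with $\varepsilon<1/2-\theta$. Every decidable language would then be decidable in time $O(2^{|x|}+f(2^{|x|}))$, contradicting the time hierarchy theorem.

The set of stopping games is recursively enumerable by Lemma~\ref{lem:tail}, and the halting problem reduces to it by Lemma~\ref{lem:halts}.
\end{proof}

\section{Conclusions and Future Work}
Almost-sure termination makes the value of a game with signals computable, at a cost governed by the information structure. The cost is doubly exponential when signals are public or one player is fully informed. It exceeds every computable bound when signals are private.

Two intermediate classes are not classified here. In the first, one player knows everything the other knows, but not the state. In the second, signals are private, but the game would still stop if they were made public. Both contain the stopping public games, so both are \TWOEXP-hard by Theorem~\ref{th:main}.

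\begin{thebibliography}{99}
\bibitem{AM} R.~J. Aumann and M.~Maschler. \emph{Repeated Games with Incomplete Information}. MIT Press, 1995.
\bibitem{BGIZ} D.~S. Bernstein, R.~Givan, N.~Immerman, and S.~Zilberstein. The complexity of decentralized control of Markov decision processes. \emph{Math. Oper. Res.}, 27, 2002.
\bibitem{BGG} N.~Bertrand, B.~Genest, and H.~Gimbert. Qualitative determinacy and decidability of stochastic games with signals. \emph{J. ACM}, 64, 2017.
\bibitem{CKS} A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer. Alternation. \emph{J. ACM}, 28, 1981.
\bibitem{CLSZ} K.~Chatterjee, D.~Lurie, R.~Saona, and B.~Ziliotto. Uniform value and decidability in ergodic blind stochastic games. arXiv preprint, 2024.
\bibitem{Condon} A.~Condon. The complexity of stochastic games. \emph{Inf. Comput.}, 96, 1992.
\bibitem{CL} A.~Condon and R.~J. Lipton. On the complexity of space bounded interactive proofs. In \emph{FOCS}, 1989.
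\bibitem{DLZ} U.~Dal Lago and M.~Zorzi. Probabilistic operational semantics for the lambda calculus. arXiv:1104.0195, 2011.
\bibitem{DS} C.~Dwork and L.~Stockmeyer. Finite state verifiers I: the power of interaction. \emph{J. ACM}, 39, 1992.
\bibitem{FK} U.~Feige and J.~Kilian. Making games short. In \emph{STOC}, 1997.
\bibitem{FS} U.~Feige and A.~Shamir. Multi-oracle interactive protocols with constant space verifiers. \emph{J. Comput. Syst. Sci.}, 44, 1992.
\bibitem{FKS} J.~Feigenbaum, D.~Koller, and P.~Shor. A game-theoretic classification of interactive complexity classes. In \emph{Structure in Complexity Theory}, 1995.
\bibitem{Freivalds} R.~Freivalds. Probabilistic machines can use less running time. In \emph{IFIP Congress}, 1977.
\bibitem{GMW} O.~Goldreich, S.~Micali, and A.~Wigderson. Proofs that yield nothing but their validity. \emph{J. ACM}, 38, 1991.
\bibitem{HBKK} K.~Hor\'ak, B.~Bo\v{s}ansk\'y, V.~Kova\v{r}\'ik, and C.~Kiekintveld. Solving zero-sum one-sided partially observable stochastic games. \emph{Artif. Intell.}, 316, 2023.
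\bibitem{MHC} O.~Madani, S.~Hanks, and A.~Condon. On the undecidability of probabilistic planning and related stochastic optimization problems. \emph{Artif. Intell.}, 147, 2003.
\bibitem{PR} G.~L. Peterson and J.~H. Reif. Multiple-person alternation. In \emph{FOCS}, 1979.
\bibitem{Rabin} M.~O. Rabin. Probabilistic automata. \emph{Inf. Control}, 6, 1963.
\bibitem{RZ} J.~Renault and B.~Ziliotto. Hidden stochastic games and limit equilibrium payoffs. \emph{Games Econ. Behav.}, 124, 2020.
\bibitem{Shapley} L.~S. Shapley. Stochastic games. \emph{Proc. Natl. Acad. Sci. USA}, 39, 1953.
\bibitem{THABC} P.~Tom\'a\v{s}ek, K.~Hor\'ak, A.~Aradhye, B.~Bo\v{s}ansk\'y, and K.~Chatterjee. Solving partially observable stochastic shortest-path games. In \emph{IJCAI}, 2021.
\end{thebibliography}
\end{document}
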